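\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem*{modelthm}{Model Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\overline X}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\gap}{\mathsf d}
\newcommand{\M}{\mathsf M}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
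\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On symmetric differentials on singular quotients of bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cadorel, Diverio and Guenancia proved that the subvarieties of a quotient of a bounded domain, other than those in the branch locus, have big orbifold canonical bundle. We prove that their orbifold \emph{cotangent} bundle is big. The proof only needs enough bounded holomorphic functions on a cover, and makes no K\"ahler or curvature assumption.

We also show that, in every dimension $n\ge2$, the result becomes false if the cover is only assumed to carry a bounded strictly plurisubharmonic function.
\end{abstract}
\maketitle

\section{Introduction}

The quotient $X$ of a bounded domain $\Omega$ by a discrete group is expected to be hyperbolic in a strong sense, once its singularities and its boundary are recorded by an orbifold structure. As far as the canonical bundle is concerned, this is well understood. Boucksom and Diverio \cite{BD} showed that all subvarieties of a compact free quotient are of general type. Cadorel, Diverio and Guenancia \cite{CDG} then treated singular and non-compact quotients: a resolution of a subvariety not contained in the branch locus carries a natural \emph{covering divisor} $\Delta$, and $K+\Delta$ is big.

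When $\Omega$ is symmetric, the logarithmic cotangent bundle itself is big \cite{BKT,BC}. This is a much stronger property. It implies log general type \cite{CP}, whereas smooth hypersurfaces of large degree in $\mathbb P^{n+1}$, $n\ge 2$, have no symmetric differential at all. The proofs in the symmetric case use the sign of the bisectional curvature of the Bergman metric, which is not available on other domains. We show that the conclusion holds nonetheless.

\begin{modelthm}
Let $D$ be a simple normal crossing divisor on a projective manifold $\X$. If $\X\setminus D$ is covered by a bounded domain, then $\Omega^1_{\X}(\log D)$ is big.
\end{modelthm}

\subsection{Main results}
Covering divisors and the bigness of the orbifold cotangent bundle are recalled in \S\ref{sec:mult}. Manifolds and covers are connected.

\medskip
$\bullet$ \textsc{A criterion for a pair to have big cotangent bundle}

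\begin{bigthm}\label{thmA}
Let $\X$ be a compact complex manifold of dimension $n\ge1$, let $X\subset\X$ be a dense Zariski open subset, and let $p:\widetilde X\to X$ be a Galois \'etale cover with covering divisor $\Delta$. Assume that there are bounded holomorphic functions $f_1,\dots,f_n$ on $\widetilde X$ with $df_1\wedge\dots\wedge df_n\not\equiv0$. Then $K_{\X}+\Delta$ and the orbifold cotangent bundle $\Omega^1(\X,\Delta)$ are both big.
\end{bigthm}

The new assertion is the one on $\Omega^1(\X,\Delta)$. Applied to the universal cover, it gives the Model Theorem.

\medskip
$\bullet$ \textsc{Subvarieties of singular quotients}

\noindent
Let $\Omega$ be a bounded domain, or any manifold whose bounded holomorphic functions separate tangent vectors. Let $p:\Omega\to X$ be the quotient by a properly discontinuous group. As in \cite{CDG}, suppose that $X$ is Zariski open in a compact complex space $\X$, and that the union $\Sigma$ of $\X\setminus X$ and of the singular values of $p$ is analytic.

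\begin{bigthm}\label{thmB}
Let $V\subset\X$ be an irreducible closed subvariety of positive dimension, with $V\not\subset\Sigma$. For every resolution $\widehat V\to V$, with covering divisor $\Delta_{\widehat V}$, the orbifold cotangent bundle $\Omega^1(\widehat V,\Delta_{\widehat V})$ is big.
\end{bigthm}

\begin{ex}
Let $V$ be a closed submanifold of a compact free quotient of a bounded domain. Then $\Omega^1_V$ is nef \cite{Kra}, so Theorem~\ref{thmB} says that its top Segre number is positive. If $V$ is a surface, this reads
\[
c_1(V)^2>c_2(V).
\]
The ratio $c_1^2/c_2$ tends to $1$ for hypersurfaces of large degree in a three-dimensional ball quotient, so the constant is optimal.
\end{ex}

$\bullet$ \textsc{Manifolds of bounded type}

\noindent
The theorems of \cite{BD,CDG} remain true when $\Omega$ is only of \emph{bounded type}, that is, carries a bounded strictly plurisubharmonic (psh) function. One would like Theorems~\ref{thmA} and~\ref{thmB} in that generality. This is impossible, even for compact free quotients.

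\begin{bigthm}\label{thmC}
Let $n\ge2$, and let $X$ be a smooth hypersurface in a simple abelian variety of dimension $n+1$. The universal cover of $X$ is of bounded type, but $h^0(X,S^k\Omega^1_X)=O(k^n)$. In particular $\Omega^1_X$ is not big.
\end{bigthm}

\subsection{Further comparison to previous results}
Bounded holomorphic functions on a cover were used by Kikuta \cite{Kik}, Ng \cite{Ng} and Wong--Yeung \cite{WY} to prove bigness of canonical and log canonical bundles. For the cotangent bundle, Kratz \cite{Kra} obtained nefness in the compact case from the Carath\'eodory metric. The bigness criteria of Brunebarbe--Klingler--Totaro \cite{BKT} and Brunebarbe--Cadorel \cite{BC} need a Hermitian metric of seminegative bisectional curvature and negative holomorphic sectional curvature, which is K\"ahler near some point. To our knowledge, Theorem~\ref{thmB} is new even for compact surfaces.

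Several ideas below have predecessors. Extremal bounded functions and the null directions of the curvature of the Carath\'eodory metric are central in Mok's rigidity theory \cite{Mok}. The integral formula of \S\ref{sec:stokes} is in the spirit of the computations of Bedford and Burns \cite{BB} on Monge--Amp\`ere foliations. That curves whose genus is bounded by their area converge to currents made of discs is due, in various forms, to Bedford--Lyubich--Smillie, Dujardin, De Th\'elin and Dinh \cite{BLS,Duj,dT,Din}. We prove the versions that we need.

\subsection{Outline of the proof}
The Carath\'eodory metric $N$ defines a positively curved metric on the tautological bundle of $\mathbb P(\Omega^1)$. It is enough to show that its Monge--Amp\`ere measure is not zero, so we suppose that it is zero. We then construct a finite $\operatorname{Aut}(\D)$-invariant measure on holomorphic discs in $T_X$ along which $N$ is constant. Extremal functions vanish on these discs. Nearly extremal functions, suitably rescaled, converge on them to non-constant elements of the Hardy space $H^2$.

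The key point is that these limits span a space of \emph{finite dimension}. Stokes' formula on the graph of the subdifferential of $N$ shows that the conjugate of the derivative along a disc is asymptotically a linear combination of finitely many holomorphic quantities. Polarizing this relation bounds the dimension. Finally, there is no finite invariant measure on nonzero finite-dimensional subspaces of $H^2/\C$, which gives the contradiction.

\subsection{Organization of the paper}
$\mbox{}$

$\bullet$ \S\ref{sec:cara}. Reduction to a statement on the Carath\'eodory metric.

$\bullet$ \S\ref{sec:graph}. Second order study of a metric with vanishing Monge--Amp\`ere measure.

$\bullet$ \S\ref{sec:discs}. Construction of the invariant family of discs.

$\bullet$ \S\ref{sec:end}. End of the proof of Theorem~\ref{thmA}.

$\bullet$ \S\ref{sec:appl}. Proofs of Theorems~\ref{thmB} and~\ref{thmC}.

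\section{A criterion for a pair to have big cotangent bundle}\label{sec:cara}

We put $dd^c=2i\partial\bar\partial$. Products of $dd^c$ of locally bounded psh functions are taken in the sense of Bedford and Taylor; they do not charge proper analytic subsets. The letters $a,c,C$ denote positive constants which may change from line to line.

\subsection{Covering multiplicities}\label{sec:mult}
In the setting of Theorem~\ref{thmA}, let $D_i$ be the components of codimension one of $\X\setminus X$. Near a general point of $D_i$ there are coordinates in which $X=\D^*\times\D^{n-1}$. Following \cite{CDG}, let $m_i\in\mathbb N^*\cup\{\infty\}$ be the degree of a connected component of the preimage of this open set, and let $\Delta=\sum(1-1/m_i)D_i$.

\begin{defi}[cf. \cite{Cam}]
The reflexive sheaf $S^{[k]}\Omega^1(\X,\Delta)$ coincides with $S^k\Omega^1_X$ on $X$. Near a general point of $D_i$, it is generated by the forms
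\[
z_1^{\lceil k_1/m_i\rceil}(dz_1/z_1)^{k_1}dz_2^{k_2}\cdots dz_n^{k_n},\qquad k_1+\dots+k_n=k.
\]
We say that $\Omega^1(\X,\Delta)$ is \emph{big} if $\limsup_k k^{1-2n}h^0(\X,S^{[k]}\Omega^1(\X,\Delta))>0$.
\end{defi}

\subsection{The Carath\'eodory metric}
Let $\cB$ be the set of holomorphic functions on $\widetilde X$ with $|f|\le1$. It is convex, compact for locally uniform convergence, and invariant under the deck group. For $f\in\cB$, define on $T_{\widetilde X}$
\[
\ell_f(z,v)=df_z(v),\qquad N=\max_{f\in\cB}\Re\ell_f,\qquad h_f=N-\Re\ell_f .
\]
The function $N$ is continuous, $\log N$ is psh, and $N$ descends to $T_X$. When we evaluate $f$, $\ell_f$ or $h_f$ on $T_X$, a local lift is understood; none of the objects built from the whole family $\cB$ depends on it. Composing with automorphisms of $\D$ gives $|\ell_f|\le N(1-|f|^2)$, hence the basic inequality
\begin{equation}\label{eq:pick}
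h_f\ge N|f|^2 .
\end{equation}
Let $\mathcal R\subset X$ be the set where bounded holomorphic functions provide local coordinates. Its complement is a proper analytic subset. At a point of $\mathcal R$, $N$ is a norm, and every $2$-jet is the jet of a bounded function.

\begin{thm}\label{thm:MA}
If $X$ is quasi-projective, then $(dd^c\log N)^{2n-1}\neq0$ on $\{N>0\}\subset T_X$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thmA}, assuming Theorem~\ref{thm:MA}]
Near a general point of $D_i$ we have
\begin{equation}\label{eq:bdry}
N\le C\big(|z_1|^{1/m_i-1}|dz_1|+|dz_2|+\dots+|dz_n|\big).
\end{equation}
Indeed, if $m_i<\infty$, the $f\in\cB$ are holomorphic functions of $(z_1^{1/m_i},z_2,\dots,z_n)$ on the full polydisc, and Cauchy's estimates apply. If $m_i=\infty$, use the Schwarz lemma.

\smallskip\noindent\textbf{Step 1. The canonical bundle} (cf. \cite{Kik}).
The volume form $\mathfrak v=\max_{F\in\cB^n}e^{|F|^2}|\det dF|^2$ descends to $X$ and has psh logarithm. Near a point of $\mathcal R$, only maps $F$ with $|\det dF|\ge c$ matter, and for these $dd^c|F|^2$ is bounded below by a fixed positive form. The same is then true of $dd^c\log\mathfrak v$. By \eqref{eq:bdry}, $\log\mathfrak v+(1-1/m_i)\log|z_1|^2$ is bounded above near a general point of $D_i$. So $\mathfrak v$ defines a positively curved singular metric on $K_{\X}+\Delta$.

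By \cite[Theorem 1.3]{Pop}, a line bundle on a compact complex manifold is big if it has a singular metric with curvature $T\ge0$ and $\int T_{ac}^n>0$. Thus $K_{\X}+\Delta$ is big, and $\X$ is Moishezon.

\smallskip\noindent\textbf{Step 2. The cotangent bundle.}
Shrinking $X$ does not change $\Delta$, and orbifold symmetric differentials descend under a modification of $\X$. We may therefore assume that $\X$ is projective and that $D=\X\setminus X$ has simple normal crossings.

Let $\gamma:Y\to\X$ be a Kawamata cover adapted to $\Delta$, with $Y$ smooth and Galois over $\X$ \cite[\S5]{CP}. Let $\mathcal F\subset\gamma^*\Omega^1_{\X}(\log D)$ be the adapted cotangent bundle. It is locally generated by the pull-backs of the forms $z_i^{1/m_i}dz_i/z_i$, where $z_i$ is an equation of $D_i$, and of the differentials of the other coordinates. Invariant sections of $S^k\mathcal F$ are sections of $S^{[k]}\Omega^1(\X,\Delta)$.

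By \eqref{eq:bdry}, $\log N$ extends as a psh function to the total space of $\mathcal F^*$, first in codimension one and then everywhere. This gives a closed positive current in $c_1(\mathcal O_{\mathbb P(\mathcal F)}(1))$, whose top non-pluripolar power is nonzero by Theorem~\ref{thm:MA}. On a compact K\"ahler manifold, a class containing such a current is big \cite[\S1]{BEGZ}. A power of $\mathcal O(1)$ then descends to a big line bundle on the quotient of $\mathbb P(\mathcal F)$ by the Galois group, which has dimension $2n-1$. This concludes the proof.
\end{proof}

\subsection{A minimal counterexample}\label{sec:setup}
\emph{Until the end of \S\ref{sec:end}, we assume that Theorem~\ref{thm:MA} fails.} After shrinking $X$, there is a finite \'etale map $z:X\to\C^n\setminus\{\mathfrak p=0\}$, with $\mathfrak p$ a polynomial. It trivializes $T_X$.

Consider a connected component $Z$ of the preimage of an affine subspace of $\C^n$, with $Z\cap\mathcal R\ne\emptyset$. Put $E=T_X|_Z=Z\times\C^n$ and $m=\dim E$. Call $Z$ \emph{degenerate} if $(dd^c\log N)^{m-1}=0$ on $E\cap\{N>0\}$. By assumption $X$ is degenerate. A point is not, since $N$ then defines a continuous metric on $\mathcal O_{\mathbb P^{n-1}}(1)$.

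We fix a degenerate $Z$ of minimal dimension $d\ge1$. We may assume that it lies over $\C^d\times\{0\}$, so that $y=(z_1,\dots,z_d,v_1,\dots,v_n)$ are \'etale coordinates on $E$. Put
\[
\Psi=\log(1+N),\qquad \vartheta=\mathbf 1_{\{N>0\}}\,i\,dz_1\wedge d\bar z_1\wedge(dd^cN)^{m-1}.
\]

\begin{lem}
On $E$, we have $\vartheta\neq0$ and
\begin{equation}\label{eq:MA}
(dd^cN)^m=(dd^c\Psi)^m=0,\qquad (dd^c\Psi)^{m-1}=(1+N)^{-m}(dd^cN)^{m-1}.
\end{equation}
\end{lem}

\begin{proof}
The set $\{N=0\}$ is analytic. Outside it, put $\psi=\log N$. For $\chi$ smooth, convex and increasing,
\[
(dd^c\chi(\psi))^j=\chi'(\psi)^j(dd^c\psi)^j+j\chi'(\psi)^{j-1}\chi''(\psi)\,d\psi\wedge d^c\psi\wedge(dd^c\psi)^{j-1}.
\]
This gives \eqref{eq:MA}. For $b$ in a nonempty open set, $Z\cap\{z_1=b\}$ has a component meeting $\mathcal R$. By minimality, $(dd^c\psi)^{m-2}\ne0$ on the slice $E\cap\{z_1=b\}$. Locally $\psi=\log|t|+\psi_0$, where $t$ is a coordinate along the $\C^*$-orbits and $\psi_0$ is independent of $t$. Hence $d\psi\wedge d^c\psi\wedge(dd^c\psi)^{m-2}\neq0$ on the slice, and so $(dd^cN)^{m-1}\ne0$ there. Integrating over $b$ gives $\vartheta\ne0$.
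\end{proof}

Choose a closed algebraic embedding $\iota=(\iota_1,\dots,\iota_r):E\to\C^r$ with no constant component, and set
\[
\varrho=\log(1+|\iota|^2),\qquad E^\circ=\{\iota_j\neq0,1\text{ for all }j\}.
\]
Since $\vartheta$ does not charge analytic sets, we can fix a small coordinate ball $B\Subset E^\circ\cap\{N>0\}$, lying over $\mathcal R$, with $\vartheta(B)>0$.

For $(z,v)\in E$, the ball of centre $z$ and radius $ce^{-a\varrho}$ in $\C^n$ avoids $\{\mathfrak p=0\}$, so it lifts to $\widetilde X$. Cauchy's estimates give
\begin{equation}\label{eq:growth}
|\ell_f|+|d\ell_f|\le Ce^{a\varrho}\quad(f\in\cB),\qquad \Psi\le a\varrho+C .
\end{equation}

We will often use the following comparison. Let $u\le u'+O(1)$ be locally bounded psh functions on $E$, and let $\Theta$ be a closed positive current of bidimension $(1,1)$. Then
\begin{equation}\label{eq:comp}
\int_Edd^cu\wedge\Theta\le\int_Edd^c(u'+\eps\varrho)\wedge\Theta\qquad(\eps>0).
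\end{equation}
Indeed, $\max(u,u'+\eps\varrho-R)$ equals $u'+\eps\varrho-R$ outside a compact set, and decreases to $u$ as $R\to\infty$. The argument also applies to $u=\log|J|$ on a curve, for $J$ holomorphic and not identically zero on any component. By \eqref{eq:comp}, all the masses $\int_E(dd^c\Psi)^j\wedge(dd^c\varrho)^{m-j}$ are finite.

\section{The graph of the subdifferential}\label{sec:graph}

\subsection{A Lipschitz manifold}\label{sec:lip}
Write $\hat y=(y,\zeta)$ for the points of the cotangent bundle $E\times(\C^m)^*$, and $\zeta_{v_j}$ for the coefficient of $dv_j$ in $\zeta$. Put
\[
\sigma=\sum_jd\zeta_j\wedge dy_j,\qquad\varpi=\Im\sigma,\qquad\theta=\sum_{j\le d}\zeta_{v_j}dz_j,\qquad\alpha=d\theta .
\]
The object of this section is the closed set
\[
G=\{(y,d\ell_f(y)):\ f\in\cB,\ h_f(y)=0\},
\]
which is proper over $E$. We denote by $\cE(\hat y)$ the set of $f\in\cB$ with $h_f(y)=0$ and $d\ell_f(y)=\zeta$.

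On a small coordinate ball, choose $C_0$ such that all the functions $\varphi_f=\Re\ell_f+C_0|y|^2/2$ are $1$-strongly convex. Extend their maximum $\varphi=N+C_0|y|^2/2$ to $\C^m=\R^{2m}$ so that $\varphi-|y|^2/2$ is convex and Lipschitz. The Legendre transform $\varphi^*$ then has $1$-Lipschitz gradient. Since $\{f:h_f(y)=0\}$ is convex, the subdifferential of $\varphi$ at $y$ is $\{\bar\zeta+C_0y:(y,\zeta)\in G\}$. Hence $w=\bar\zeta+C_0y$ is a bi-Lipschitz chart of $G$, with $y=\nabla\varphi^*(w)$. This is Minty's parametrization \cite{AA}.

These charts make $G$ an oriented Lipschitz manifold of real dimension $2m$, on which Stokes' formula holds. Almost everywhere on $G$ we have $\Re\sigma=0$, and
\begin{equation}\label{eq:push}
\int_G\beta\wedge\varpi^j=\int_E\beta\wedge(dd^cN)^j
\end{equation}
for every continuous compactly supported $(m-j,m-j)$-form $\beta$ on $E$. Both facts are clear for the graph of $2\partial N$ when $N$ is smooth. In general, regularize $N$ by convolution. The inverse charts converge uniformly with bounded Lipschitz constants, so their Jacobian minors converge weakly.

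Call $\hat y\in G$ \emph{regular} if $N(y)>0$, the inverse chart is differentiable at $\hat y$, and $\Re\sigma$ vanishes on the tangent plane $\Pi$. Given $f\in\cE(\hat y)$, we write a tangent vector $(x,\dot\zeta)$ as
\[
\bx=(x,\xi),\qquad\xi=\dot\zeta-(\operatorname{Hess}\ell_f)(x,\cdot),
\]
and we put $q_f(\bx)=\Re\xi(x)$. Let $S$ be the endomorphism $(x_z,x_v)\mapsto(0,x_z)$ of $\C^d\times\C^n$, where $\C^d\subset\C^n$ as above. Then $d\ell_g(Sx)=dg(x)$ for every $g\in\cB$. Since the Hessians of $\ell_f$ and $f$ are symmetric,
\begin{equation}\label{eq:forms}
\sigma(\bx,\bx')=\xi(x')-\xi'(x),\qquad\alpha(\bx,\bx')=\xi(Sx')-\xi'(Sx).
\end{equation}

For $\bx\in\Pi$, let $\hat y_s=(y_s,\zeta_s)=\hat y+s\bx+o(s)$ be the curve of $G$ which is a straight line in the chart. For almost every $s$, the derivative of $h_f(y_s)$ is $\Re(\zeta_s-d\ell_f(y_s))(\dot y_s)$, and $\zeta_s-d\ell_f(y_s)=s\xi+o(s)$. Integrating by parts, and then using \eqref{eq:pick} and $\theta(\bx)=df(x)$, we get
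\begin{equation}\label{eq:taylor}
h_f(y_s)=\tfrac12s^2q_f(\bx)+o(s^2),\qquad q_f(\bx)\ge2N(y)|\theta(\bx)|^2 .
\end{equation}

\subsection{Monotone planes}
In this paragraph $S$ is any endomorphism of $\C^m$. The forms $\sigma,\alpha$ are given by \eqref{eq:forms}, and $q(\bx)=\Re\xi(x)$. A real subspace $\Pi\subset\C^m\times(\C^m)^*$ of dimension $2m$ is \emph{monotone} if $\Re\sigma=0$ and $q\ge0$ on $\Pi$.

For any real symmetric $L>0$, the map $\bx\mapsto Lx+\bar\xi$ is then an isomorphism $\Pi\to\C^m$, and all these maps define the same orientation. The tangent plane at a regular point of $G$ is monotone, and this is its orientation. Taking $L=1$, we can write
\[
\Pi=\{x=Aw,\ \bar\xi=(1-A)w\},\qquad A\text{ real symmetric},\quad0\le A\le1 .
\]
If $A>0$, then $\Pi$ is a graph over $\C^m$, with the complex orientation, and $\varpi=dd^c(q/2)\ge0$. Such planes are dense. So on any monotone plane, top degree products of $\varpi$ and of semipositive $(1,1)$-forms in $x$ are nonnegative.

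\begin{lem}\label{lem:alg}
Let $\Pi$ be monotone, and let $I=\alpha\wedge\bar\alpha\wedge\varpi^{m-2}|_\Pi$.
\begin{enumerate}
\item The kernel of $\varpi|_\Pi$ is $\Pi\cap i\Pi$, and $q$ vanishes on it. It is the sum of a complex subspace of $\{\xi=0\}$ and of a complex subspace of $\{x=0\}$.
\item If this kernel is nonzero, then $I\le0$.
\item Suppose that the kernel is the line spanned by $\bu=(u,0)$. Then $(Su,0)=\bx_1+i\bx_2$ with $\bx_1,\bx_2\in\Pi$, and $I=0$ if and only if $q(\bx_1)=q(\bx_2)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Pi$ is Lagrangian for $\Re\sigma$, its $\sigma$-orthogonal is $\Pi\cap i\Pi$, and this is the kernel. As $q(i\bx)=-q(\bx)$, the form $q$ vanishes there. Now $q(\bx)=0$ means $w\in\ker A\oplus\ker(1-A)$, that is, $(x,0)\in\Pi$ and $(0,\xi)\in\Pi$. This proves (1).

In case (3), $\Pi+i\Pi$ is the $\sigma$-orthogonal of $\bu$, so it contains $(Su,0)$. On $\Pi$, put
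\[
\Phi=\alpha(\bu,\cdot)=\sigma((Su,0),\cdot)=i\varpi(\bx_1,\cdot)-\varpi(\bx_2,\cdot).
\]
Let $t:\Pi\to\C$ be real linear, with $t(\lambda\bu)=\lambda$. The forms $\Phi$, $\varpi$ and $\alpha-t\wedge\Phi$ come from $\Pi/\C\bu$. Hence
\[
I=(it\wedge\bar t)\wedge(i\Phi\wedge\bar\Phi)\wedge\varpi^{m-2}=\frac2{m-1}\,\varpi(\bx_1,\bx_2)\;it\wedge\bar t\wedge\varpi^{m-1}.
\]
From $\xi_1+i\xi_2=0$ we get $\varpi(\bx_1,\bx_2)=-q(\bx_1)-q(\bx_2)$. This proves (3), and shows that $I\le0$ if moreover $A>0$.

If $\Pi$ contains a complex line $\C(u,0)$, approximate $A$ by operators equal to $1$ on $\C u$ and with spectrum in $(0,1)$ on its orthogonal. This gives $I\le0$. If $\Pi$ contains a complex line $\C(0,\xi)$, exchange $x$ and $\xi$. This preserves monotonicity, replaces $S$ by its transpose, and changes the signs of $\sigma$ and $\alpha$. It multiplies both the orientation and $\varpi^{m-2}$ by $(-1)^m$, so again $I\le0$.
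\end{proof}

Subtracting from $\bar\xi$ the gradient of $N(y)|\theta|^2$ leaves the tangent plane of $G$ monotone, by \eqref{eq:taylor}, and changes $\varpi$ into $\varpi-2Ni\theta\wedge\bar\theta$. So at a regular point, for every semipositive $(1,1)$-form $\beta$ on $E$,
\begin{equation}\label{eq:dom}
0\le2N\,\beta\wedge i\theta\wedge\bar\theta\wedge\varpi^{m-2}\le\beta\wedge\varpi^{m-1}.
\end{equation}

\subsection{An integral formula}\label{sec:stokes}

\begin{prop}\label{prop:stokes}
Almost everywhere on $G\cap\{N>0\}$, we have $\varpi^m=0$ and $I=0$.
\end{prop}

\begin{proof}
We have $\varpi^m\ge0$, so \eqref{eq:MA} and \eqref{eq:push} give $\varpi^m=0$. Thus, at almost every point, $\ker\varpi$ contains a complex line $\C\bu$, and $I\le0$. By \eqref{eq:taylor}, $\theta$ vanishes on this line.

The holomorphic function $\lambda=\sum_{j\le n}\zeta_{v_j}v_j$ equals $N$ on $G$. In particular it is real there, so $d\lambda$ vanishes on $\C\bu$. Let $\kappa=\kappa_0(\Re\lambda)$, where $0\le\kappa_0\in C_c^\infty(0,\infty)$, and let $\chi\in C_c^\infty(E)$ be real.

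Take $t$ as in the last proof. The forms $\theta,\bar\theta,d\kappa,\varpi$ come from $\Pi/\C\bu$. The forms $\alpha$ and $\partial\chi$ do not involve $\bar t$, and their conjugates do not involve $t$. A nonzero top degree form must involve both. Applying Stokes' formula to $\chi\kappa\,\theta\wedge\bar\alpha\wedge\varpi^{m-2}$, and then to $\kappa\,\partial\chi\wedge\theta\wedge\bar\theta\wedge\varpi^{m-2}$, we therefore obtain
\[
\int_G\chi\kappa I=-\int_G\kappa\,\partial\chi\wedge\theta\wedge\bar\alpha\wedge\varpi^{m-2}=\frac12\int_G\kappa\,dd^c\chi\wedge i\theta\wedge\bar\theta\wedge\varpi^{m-2}.
\]

Take $\chi=\chi_0(\varrho/R)$, with $\chi_0$ nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. There is a smooth convex increasing function $\chi_1$ of linear growth such that $\pm dd^c\chi\le dd^c\chi_1(\varrho/R)$ for all $R$. By \eqref{eq:dom}, \eqref{eq:push}, \eqref{eq:MA} and \eqref{eq:comp},
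\[
\Big|\int_G\chi\kappa I\Big|\le C\int_Edd^c\chi_1(\varrho/R)\wedge(dd^c\Psi)^{m-1}\le\frac CR .
\]
Since $I\le0$, we conclude by letting $R\to\infty$.
\end{proof}

\begin{defi}
A regular point is \emph{good} if $\varpi^m=0$, $I=0$ and $i\,dz_1\wedge d\bar z_1\wedge\varpi^{m-1}\ne0$ on $\Pi$.
\end{defi}

By \eqref{eq:push}, $\vartheta$ is the image of an absolutely continuous measure on $G$ carried by the good points.

At a good point, $\Pi\cap i\Pi$ is spanned by a vector $\bu$ with $dz_1(\bu)=1$. By Lemma~\ref{lem:alg}, $\bu=(u,0)$ in the coordinates attached to any $f\in\cE(\hat y)$. The vector $(Su,0)$ is the $\sigma$-dual of $\alpha(\bu,\cdot)$, so it does not depend on $f$. Hence there are $\bx_1,\bx_2\in\Pi$, with projections $x_1,x_2\in\C^m$, such that
\begin{equation}\label{eq:null}
Su=x_1+ix_2,\qquad q_f(\bx_1)=q_f(\bx_2)=0\quad\text{for all }f\in\cE(\hat y).
\end{equation}
Moreover $\alpha(\bu,\cdot)$ is not zero on $\Pi$. Otherwise $Su$ would belong to $\C u$, whereas $Su\ne0$ and $dz_1(Su)=0$.

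\subsection{Nearly extremal functions}
For $y\in E$ and $\delta>0$, define the convex sets
\[
\mathcal A_\delta(y)=\{f\in\cB:h_f(y)\le\delta^2\},\qquad\mathcal D_\delta(y)=\mathcal A_\delta(y)-\mathcal A_\delta(y),\qquad K_\delta(y)=\{d\ell_e(y):e\in\mathcal D_\delta(y)\}.
\]
For $u\in\C^m$, put
\[
b_\delta(y,u)=\delta^{-1}\max\{|\eta(Su)|:\ \eta\in K_\delta(y),\ i\eta\in K_\delta(y)\}.
\]

\begin{prop}\label{prop:near}
\begin{enumerate}
\item At every good point, $\liminf_{\delta\to0}\delta^{-1}\max_{f\in\mathcal A_\delta(y)}|df(u)|>0$.
\item There is a sequence $\delta_j\to0$ such that $b_{\delta_j}(y,u)\to0$ at almost every good point over $B$.
\end{enumerate}
\end{prop}

Since $N$ may have corners, we first need to know that a typical subgradient lies well inside the approximate subdifferential. Say that $w$ is \emph{$c$-deep} in a convex body $P$ if $w+c(P-P)\subset P$. The second step below is a form of the Lipschitz property of approximate subdifferentials, cf. \cite{HU}.

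\begin{lem}\label{lem:deep}
Let $\varphi-|y|^2/2$ be convex and Lipschitz on $\R^k$. Put
\[
\gap(y,w)=\varphi(y)+\varphi^*(w)-\langle y,w\rangle\ge0,\qquad P_\eps(y)=\{w:\gap(y,w)\le\eps\}.
\]
Let $W\subset\R^k$ be a ball. There is $C$ such that, for all $\eps,c\in(0,1]$, the set of $w\in W$ which are not $c$-deep in $P_\eps(\nabla\varphi^*(w))$ has measure at most $Cc$.
\end{lem}

\begin{proof}
\textbf{Step 1.} We claim that for every ball $Y$ and all $\eps\le3$,
\begin{equation}\label{eq:vol}
\int_Y|P_\eps(y)|^2dy\le C\eps^k .
\end{equation}
Let $\varphi_\eps(y)=\varphi(y)+\eps\log\int e^{-\gap(y,w)/\eps}dw$. Its Hessian is $\eps^{-1}$ times the covariance matrix of the probability measure proportional to $e^{-\gap(y,w)/\eps}dw$. The density of this measure is at most $e/|P_\eps(y)|$. By Chebyshev's inequality, the determinant of the covariance is therefore at least a constant times $|P_\eps(y)|^2$.

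We have $\gap(y,w)\le|w-w_0|^2/2$ for $w_0\in\partial\varphi(y)$, and $\varphi^*$ grows quadratically. So the strictly convex functions $\varphi_\eps$ are locally uniformly bounded, and $\nabla\varphi_\eps$ maps $Y$ injectively into a fixed ball. Integrating its Jacobian gives \eqref{eq:vol}.

\smallskip\noindent\textbf{Step 2.} Fix $w\in W$. Put $y_0=\nabla\varphi^*(w)$, $P=P_\eps(y_0)$ and
\[
\mathcal T=\{x:\ |\langle w',x\rangle|\le\eps/4\text{ for all }w'\in P-P\}.
\]
As $P$ contains a ball of radius $\sqrt{2\eps}$, the set $\mathcal T$ lies in the unit ball. By John's theorem, $|\mathcal T|\ge\eps^k/(C|P|)$. We claim that
\begin{equation}\label{eq:incl}
P\subset P_{3\eps}(y_0+x)\subset P_{7\eps}(y_0)\subset w+7(P-w)\qquad(x\in\mathcal T).
\end{equation}
The last inclusion follows from convexity. For the others we use the identity
\[
\gap(y_0+x,w')=\gap(y_0,w')+\gap(y_0+x,w)-\langle w'-w,x\rangle .
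\]
First, $\gap(y_0+x',w)\le\eps$ for $x'\in2\mathcal T$. If not, take $w'\in\partial\varphi(y_0+x')$. Then $s=\langle w'-w,x'\rangle$ satisfies $s>\eps$ and $s\ge\gap(y_0,w')$. So $\frac\eps s(w'-w)$ belongs to $P-P$, and pairs to $\eps$ with $x'$, which is impossible. The first inclusion now follows from the identity. Using it at $x$ and $2x$, we also get
\[
\gap(y_0,w')\le2\gap(y_0+x,w')+\gap(y_0+2x,w),
\]
which gives the second one.

\smallskip\noindent\textbf{Step 3.} If $w$ is not $c$-deep in $P$, then by \eqref{eq:incl} it belongs to $P_{3\eps}(y)$, without being $7c$-deep there, for all $y\in y_0+\mathcal T$. Moreover
\[
1\le C\eps^{-k}\int_{y_0+\mathcal T}|P_{3\eps}(y)|\,dy .
\]
A convex body $P'$ with barycentre $0$ satisfies $-P'\subset kP'$. So its points which are not $7c$-deep fill a proportion at most $7k(k+1)c$ of its volume. Integrate the last inequality over the bad points $w$, and apply Fubini's theorem and \eqref{eq:vol}.
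\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:near}]
(1) Choose $\bx\in\Pi$ with $\alpha(\bu,\bx)\ne0$, and choose $f\in\cE(\hat y)$ and $f_s\in\cE(\hat y_s)$. At $y_s$, the function $\Re(\ell_f-\ell_{f_s})$ is nonpositive and has gradient $O(s)$. Its Hessian is bounded, so $h_{f_s}(y)=O(s^2)$.

Along any sequence $s\to0$ for which $f_s$ converges, the limit belongs to $\cE(\hat y)$. In the coordinates attached to this limit, $(d\ell_{f_s}(y)-\zeta)/s\to\xi$. Evaluate at $Su$. Since $\zeta(Su)=\theta(\bu)=0$, we find $df_s(u)/s\to-\alpha(\bu,\bx)\ne0$.

\smallskip
(2) We use the chart of \S\ref{sec:lip} over a slightly larger ball, and take $\delta$ small.

\smallskip\noindent\textbf{Step 1. Centred points.}
If $f\in\mathcal A_\delta(y)$, the strong convexity of $\varphi_f\le\varphi$ gives $\nabla\varphi_f(y)\in P_{\delta^2}(y)$. Conversely, let $w\in P_{\delta^2}(y)$ and $y'=\nabla\varphi^*(w)$. Then $|y-y'|^2\le2\delta^2$, and $w=\nabla\varphi_g(y')$ for some $g\in\cB$ with $h_g(y')=0$. By convexity, $h_g(y)\le\gap(y,w)\le\delta^2$. Also $|\nabla\varphi_g(y)-w|\le C\delta$.

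Say that $\hat y$ is \emph{$(\delta,c)$-centred} if $\bar\zeta+C_0y$ is $c$-deep in $P_{\delta^2}(y)$. In that case,
\begin{equation}\label{eq:centred}
\text{for each }\eta\in K_\delta(y)\text{ there is }g\in\mathcal A_\delta(y)\text{ with }|d\ell_g(y)-\zeta-c\eta|\le C\delta .
\end{equation}
By Lemma~\ref{lem:deep}, the other points over $B$ have measure at most $Cc$.

It suffices to prove that $b_\delta(y,u)\to0$ in measure on the good points. So we fix $c$, a good point $\hat y$, and a sequence $\delta_j\to0$ for which $\hat y$ is $(\delta_j,c)$-centred. Given $\eta_j$ with $\eta_j,i\eta_j\in K_{\delta_j}(y)$, we must show that $\eta_j(Su)=o(\delta_j)$. We pass to subsequences freely.

\smallskip\noindent\textbf{Step 2. An inequality.}
Suppose that $\eps_j\to0$, that $g_j\to f$ in $\cB$, and that
\[
h_{g_j}(y)/\eps_j^2\to e\in[0,\infty),\qquad(d\ell_{g_j}(y)-\zeta)/\eps_j\to\eta .
\]
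Then $f\in\cE(\hat y)$. Expand the inequality $0\le h_{g_j}=h_f-\Re(\ell_{g_j}-\ell_f)$ at the point $y_{\eps_j}$. The Hessian of $\ell_{g_j}-\ell_f$ tends to zero, so \eqref{eq:taylor} gives
\begin{equation}\label{eq:fenchel}
\Re\eta(x)\le e+\tfrac12q_f(\bx)\qquad\text{for all }\bx\in\Pi .
\end{equation}

\smallskip\noindent\textbf{Step 3. We have $\eta_j=O(\delta_j)$.}
If not, we can shrink $\eta_j$ so that $\eps_j=|\eta_j|\to0$, $\delta_j/\eps_j\to0$ and $\eta_j/\eps_j\to\eta\neq0$. Apply \eqref{eq:centred} to $\eta_j$ and to $i\eta_j$, and then \eqref{eq:fenchel} with $e=0$ to small real multiples of $\bx$. We get $\eta(x)=0$ for all $\bx\in\Pi$. Thus $(0,\eta)$ is $\sigma$-orthogonal to $\Pi$, so it belongs to $\C\bu$. This is absurd.

\smallskip\noindent\textbf{Step 4. Conclusion.}
Write $\eta_j=d\ell_{f_j}(y)-d\ell_{f'_j}(y)$, with $f_j,f_j'\in\mathcal A_{\delta_j}(y)$. Let $g_j$ be given by \eqref{eq:centred} for the covector $\zeta-d\ell_{f_j'}(y)$. The two functions
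\[
F_j=\frac{cf_j+g_j}{1+c},\qquad F_j'=\frac{cf_j'+g_j}{1+c}
\]
belong to $\mathcal A_{\delta_j}(y)$. By Step 3, both $d\ell_{F_j}(y)$ and $d\ell_{F_j'}(y)$ are $\zeta+O(\delta_j)$.

Apply \eqref{eq:fenchel} to each of them, with $\eps_j=\delta_j$ and with large real multiples of the null vectors $\bx_1,\bx_2$ of \eqref{eq:null}. Taking the difference, we find $\Re\eta_j(x_k)=o(\delta_j)$ for $k=1,2$. The same holds for $i\eta_j$. Hence $\eta_j(Su)=\eta_j(x_1)+i\eta_j(x_2)=o(\delta_j)$.
\end{proof}

\section{An invariant family of discs}\label{sec:discs}

Let $\cH$ be the space of holomorphic maps $\phi:\D\to E^\circ$. Since $E^\circ$ is closed in $(\C\setminus\{0,1\})^r$, the map $\phi\mapsto\phi(0)$ is proper. The group $\operatorname{Aut}(\D)$ acts on $\cH$ by composition. Let $\gamma_b\in\operatorname{Aut}(\D)$ be the involution exchanging $0$ and $b$. For a function $F$ on $\cH$, let $\M F(\phi)$ be the mean of $F(\phi\circ\gamma_b)$ over the circle $|b|=1/2$. We view functions on $E$ as functions on $\cH$, by evaluation at $\phi(0)$. Finally, put
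\[
\cH_0=\{\phi\in\cH:\ \phi(0)\in B,\ dz_1(\phi'(0))\neq0\}.
\]

\begin{prop}\label{prop:discs}
There is a finite $\operatorname{Aut}(\D)$-invariant measure $\mu$ on $\cH$ such that:
\begin{enumerate}
\item $N\circ\phi$ is constant for $\mu$-almost every $\phi$;
\item $\int(\M\varrho-\varrho)\,d\mu<\infty$;
\item $\mu(\cH_0)>0$, and the image of $\mu|_{\cH_0}$ by $\phi\mapsto\phi(0)$ is absolutely continuous with respect to $\vartheta$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1. Poincar\'e series.}
Let $y_0=(z_0,v_0)\in\overline B$, and let $\tilde z_0$ be a lift of $z_0$. The manifold $\widetilde X$ is Stein and \'etale over $\C^n$. Take a cut-off function around $\tilde z_0$, supported in one sheet, and correct it by H\"ormander's $L^2$ estimate \cite{Dem} with the weight $2n\log|z-z_0|+2\log(1+|z|^2)$. We get a holomorphic function $F_0$ on $\widetilde X$, equal to $1$ at $\tilde z_0$ and to $0$ at the other lifts of $z_0$, with
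\[
\int_{\widetilde X}|F_0|^2(1+|z|^2)^{-n-2}\le C
\]
uniformly in $y_0$. Put $F=F_0^2$. The mean value inequality on the disjoint lifts of the balls used for \eqref{eq:growth} gives $\sum_{\tilde z\in p^{-1}(z)}(|F|+|dF|)(\tilde z)\le Ce^{a\varrho}$ on $E$.

Choose $f\in\cB$ with $df_{\tilde z_0}(v_0)=N(y_0)$. For $0\le j\le k$, set
\[
s_{y_0,j}(z,v)=\binom kj\sum_{\tilde z\in p^{-1}(z)}F(\tilde z)\,df_{\tilde z}(v)^j .
\]
By \eqref{eq:growth}, with constants independent of $k,j,y_0$,
\begin{equation}\label{eq:series}
|s_{y_0,j}|+|ds_{y_0,j}|\le Ck\,e^{a\varrho}e^{k\Psi}\quad\text{on }E .
\end{equation}
Having polynomial growth, these functions are regular. For some $j$ we have $s_{y_0,j}(y_0)\ge e^{k\Psi(y_0)}/(k+1)$.

Let $y_0$ run through a $k^{-3}$-net of $\overline B$ of cardinality $O(k^{6m})$. Put $\Psi_k=\frac12\log(1+\sum_{y_0,j}|s_{y_0,j}|^2)$. Then
\[
\Psi_k\le k\Psi+a\varrho+C_k\ \text{ on }E,\qquad\Psi_k=k\Psi+O(\log k)\ \text{ on }B .
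\]

\smallskip\noindent\textbf{Step 2. Curves of small genus.}
Let $g_1,\dots,g_{m-1}$ be independent Gaussian linear combinations of $1$ and of the $s_{y_0,j}$. Almost surely they cut out transversally a smooth affine curve $\mathcal C\subset E$. By Crofton's formula, the mean of $[\mathcal C]$ is $(dd^c\Psi_k/2\pi)^{m-1}$. Repeated use of \eqref{eq:comp}, together with $(dd^c\Psi)^m=0$, gives
\begin{equation}\label{eq:masses}
\int_Edd^c\Psi\wedge(dd^c\Psi_k)^{m-1}=O(k^{m-2}),\qquad\int_Edd^c\varrho\wedge(dd^c\Psi_k)^{m-1}=O(k^{m-1}).
\end{equation}

Let $l$ be a linear form on $\C^r$ which is finite on $\mathcal C$. Its ramification divisor on $\mathcal C$ is the divisor of zeros of
\[
J=\frac{dg_1\wedge\dots\wedge dg_{m-1}\wedge dl}{dy_1\wedge\dots\wedge dy_m}.
\]
By \eqref{eq:series}, $\log|J|\le(m-1)k\Psi+a\varrho+O(1)$, with $a$ independent of $k$. So \eqref{eq:comp} bounds the number of these zeros. Each component of $\mathcal C$ that meets $E^\circ$ has at most $2r$ times its degree points outside $E^\circ$. The Riemann--Hurwitz formula thus gives
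\begin{equation}\label{eq:euler}
-\chi_{\rm top}(\mathcal C\cap E^\circ)\le C\int_{\mathcal C}dd^c(k\Psi+\varrho).
\end{equation}

By the law of large numbers, we can choose finite averages $R_k$ of such curves with two properties. First, $k^{1-m}R_k\to(dd^c\Psi/2\pi)^{m-1}$ weakly on $B$. Second, \eqref{eq:masses} holds with $R_k$ in place of $(dd^c\Psi_k)^{m-1}$.

\smallskip\noindent\textbf{Step 3. The limit.}
Each component of $\mathcal C\cap E^\circ$ is hyperbolic. Its universal covering maps form a quotient of $\operatorname{Aut}(\D)$. The Haar measure induces on it an invariant measure, of mass proportional to $-\chi_{\rm top}$. Sum these measures over the components, average as in $R_k$, and multiply by $k^{1-m}$. We obtain invariant measures $\mu_k$ on $\cH$, whose masses are bounded by \eqref{eq:masses} and \eqref{eq:euler}. Let $\mu$ be a vague limit point. It is finite and invariant.

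For $u$ continuous and psh on $E$, Jensen's formula and invariance give
\[
\int(\M u-u)\,d\mu_k=c\,k^{1-m}\int_{E^\circ}dd^cu\wedge R_k,
\]
and the integrand on the left is continuous and nonnegative. Taking $u=\varrho$ gives (2). Taking $u=\Psi$ gives $\M\Psi=\Psi$ almost everywhere. By invariance, $\Psi\circ\phi$ is then harmonic for almost every $\phi$. But $\log N=\log(e^\Psi-1)$ is psh, and it is a strictly concave function of $\Psi$. So $\Psi\circ\phi$ is constant, which is (1).

Finally, for $g\in C_c(B)$, the function $g(\phi(0))|dz_1(\phi'(0))|^2$ is continuous with compact support on $\cH$. Passing to the limit and using \eqref{eq:MA}, we get
\[
\int g(\phi(0))\,|dz_1(\phi'(0))|^2\,d\mu=c\int_Bg\,(1+N)^{-m}\,\vartheta .
\]
This proves (3).
\end{proof}

\section{End of the proof of the criterion}\label{sec:end}

From now on we only consider discs $\phi$ on which $N$ is constant. For these, $h_f\circ\phi$ is a nonnegative harmonic function for every $f\in\cB$. In particular, if $h_f(\phi(0))=0$ and $N(\phi(0))>0$, then $h_f$ and $f$ vanish along $\phi$. By convexity, $\mathcal A_{\sqrt L\delta}-\mathcal A_{\sqrt L\delta}\subset L\mathcal D_\delta$ for $L\ge1$. So Harnack's inequality gives
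\begin{equation}\label{eq:harnack}
\mathcal D_\delta(\phi(0))\subset3\,\mathcal D_\delta(\phi(\tau))\qquad(|\tau|\le1/2).
\end{equation}

\subsection{Subspaces of the Hardy space}
Let $\mathcal P$ be the space of pairs $(g,h)$ of functions on $\D$, with $g$ holomorphic, $h$ harmonic and $|g|^2\le h$. It is locally compact, because the sets $\{h(0)\le R\}$ are compact. Its closed subsets form a compact metrizable space $\mathfrak F$ for Kuratowski convergence, on which $\operatorname{Aut}(\D)$ acts by homeomorphisms.

For $\cK\in\mathfrak F$, let $V(\cK)\subset H^2/\C$ be the complex span, modulo constants, of the functions $g$ with $(g,h)\in\cK$. Its dimension is lower semicontinuous in $\cK$.

\begin{lem}\label{lem:hardy}
A finite invariant measure $\nu$ on $\mathfrak F$ gives no mass to $\{0<\dim V<\infty\}$.
\end{lem}

\begin{proof}
This set is invariant, so we may assume that it carries $\nu$. Consider the Hermitian norms $Q_b(g)=\|g\circ\gamma_b-g(b)\|^2_{H^2}$ on $V(\cK)$, and put $L(\cK,b)=\log\det(Q_b/Q_0)$. This is a Borel function, as one sees by choosing a Borel basis of $V(\cK)$. For $|b|=1/2$, Harnack's inequality gives $Q_0/3\le Q_b\le3Q_0$. We may thus assume that $L$ is bounded, by fixing $\dim V$.

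Since $L(\cK\circ\gamma_b,b)=-L(\cK,b)$, we have $\int L(\cK,b)\,d\nu=0$ for each $b$. On the other hand, the mean of $Q_b(g)$ over $|b|=1/2$ is $Q_0(g)$ minus the mean of $|g(b)-g(0)|^2$. It is therefore smaller than $Q_0(g)$ for all nonconstant $g$. By the concavity of $\log\det$, the mean of $L(\cK,\cdot)$ over that circle is negative for every $\cK$. Hence $\nu=0$.
\end{proof}

By \eqref{eq:pick}, we have continuous equivariant maps $\phi\mapsto\cK_\delta(\phi)\in\mathfrak F$, defined by
\[
\cK_\delta(\phi)=\big\{\big(\delta^{-1}(N^{1/2}f)\circ\phi,\ \delta^{-2}h_f\circ\phi\big):f\in\cB\big\}.
\]
We are going to contradict Lemma~\ref{lem:hardy} by letting $\delta\to0$.

\subsection{A bound for determinants}
Consider the subharmonic function
\[
\Lambda_{\phi,\delta}(\tau)=\max_{e_1,\dots,e_m\in\mathcal D_\delta(\phi(0))}\log\big|\det(d\ell_{e_1},\dots,d\ell_{e_m})(\phi(\tau))\big| .
\]
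For $\phi\in\cH_0$ it is finite at $0$. Indeed, $\mathcal D_\delta(\phi(0))$ contains a small multiple of $\cB$, and the covectors $d\ell_f(\phi(0))$ span $(\C^m)^*$ because $B$ lies over $\mathcal R$ and avoids the zero section. Let $r_\delta(\phi)\ge0$ be the mean of $\Lambda_{\phi,\delta}$ over $|\tau|=1/2$, minus $\Lambda_{\phi,\delta}(0)$.

\begin{lem}\label{lem:det}
We have $\int_{\cH_0}r_\delta\,d\mu\le C$, with $C$ independent of $\delta$.
\end{lem}

\begin{proof}
By \eqref{eq:growth}, the function $F(\phi)=\Lambda_{\phi,\delta}(0)-ma\varrho(\phi(0))$ is bounded above. Put $U=ma(\M\varrho-\varrho)+m\log3$, which is nonnegative and integrable. Where $F$ is finite, \eqref{eq:harnack} gives
\[
0\le r_\delta\le\M F-F+U .
\]
The functions $F_R=\max(F,-R)$ are bounded, and satisfy $\M F_R-F_R+U\ge0$ everywhere. By invariance, the integral of this expression is $\int U\,d\mu$. We conclude by Fatou's lemma.
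\end{proof}

\subsection{Finite dimensionality}
Let $(\delta_j)$ be the sequence given by Proposition~\ref{prop:near}.

\begin{prop}\label{prop:finite}
For almost every $\phi\in\cH_0$ there is $c(\phi)>0$ with the following property. Let $\cK$ be the limit of $\cK_{\delta_j}(\phi)$ along a subsequence on which $r_{\delta_j}(\phi)$ is bounded. Then $\dim V(\cK)\le m$, and $\cK$ contains a pair $(g,h)$ with $h(0)\le1$ and $|g'(0)|\ge c(\phi)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:discs}(3), for almost every $\phi\in\cH_0$ there is a good point $\hat y$ over $\phi(0)$ at which both conclusions of Proposition~\ref{prop:near} hold. Take $f_*\in\cE(\hat y)$. As $h_{f_*}\circ\phi=0$, the holomorphic curve $(\phi,d\ell_{f_*}\circ\phi)$ lies in $G$. Its tangent line is contained in $\Pi\cap i\Pi$, so $\phi'(0)\in\C u$.

Proposition~\ref{prop:near}(1) now gives the last assertion. We also get $b_{\delta_j}(\phi(0),\phi'(0))\to0$. By invariance and Fubini's theorem, we may therefore assume that
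\begin{equation}\label{eq:b}
b_{\delta_j}(\phi(\tau),\phi'(\tau))\to0\qquad\text{for almost every }\tau\text{ near }0 .
\end{equation}

Choose $e_1,\dots,e_m\in\mathcal D_{\delta_j}(\phi(0))$ realizing $\Lambda_{\phi,\delta_j}(0)$; we omit their dependence on $j$. By \eqref{eq:pick} and Harnack's inequality, we can extract so that $e_k\circ\phi/\delta_j$ converges to a holomorphic function $g_k$, for $1\le k\le m$.

Let $(g,h)\in\cK$. It is a limit of pairs attached to functions $f_j$ with $h_{f_j}(\phi(0))\le L\delta_j^2$, for some $L\ge1$. Put $e_0=(f_j-f_*)/L\in\mathcal D_{\delta_j}(\phi(0))$. Then $e_0\circ\phi/\delta_j$ converges to a nonzero multiple $g_0$ of $g$. It remains to show that $g_0$ lies in the span of $1,g_1,\dots,g_m$.

The $m+1$ covectors $\eta_k(\tau)=d\ell_{e_k}(\phi(\tau))$ depend holomorphically on $\tau$. Their signed minors $\Delta_k$ satisfy $\sum_k\Delta_k\eta_k=0$. Let $H$ be a holomorphic function on $|\tau|<1/2$ whose real part is the Poisson integral of $\Lambda_{\phi,\delta_j}$ on that disc. The holomorphic functions $c_k=\Delta_ke^{-H}$ satisfy
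\[
\sum_{k=0}^mc_k\eta_k=0,\qquad|c_k|\le1,\qquad|c_0(0)|=e^{-r_{\delta_j}(\phi)} .
\]
After a further extraction, $c_k$ converges to a holomorphic function $c_k^\infty$, with $c_0^\infty(0)\ne0$.

Fix $\tau$ as in \eqref{eq:b}, and put $\eta=\sum_k(\Re c_k(\tau))\eta_k(\tau)$. Then $i\eta=\sum_k(\Im c_k(\tau))\eta_k(\tau)$. By \eqref{eq:harnack}, both $\eta$ and $i\eta$ belong to $3(m+1)K_{\delta_j}(\phi(\tau))$. So \eqref{eq:b} shows that
\[
\sum_k\overline{c_k(\tau)}\,(e_k\circ\phi)'(\tau)=\sum_k\overline{c_k(\tau)}\,\eta_k(\tau)(S\phi'(\tau))=2\eta(S\phi'(\tau))=o(\delta_j).
\]
In the limit, $\sum_k\overline{c_k^\infty}\,g_k'=0$ almost everywhere near $0$, hence everywhere near $0$. Apply $(\partial/\partial\tau)^l$ at $0$, for all $l\ge0$. We find that $\sum_k\overline{c_k^\infty(0)}\,g_k$ is constant. Since $c_0^\infty(0)\ne0$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MA}]
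For $c>0$, let $\mathfrak G\subset\mathfrak F$ be the set of those $\cK$ which satisfy $\dim V(\cK)\le m$ and contain a pair $(g,h)$ with $h(0)\le1$ and $|g'(0)|\ge c$. It is closed. For $c$ small, Proposition~\ref{prop:finite} holds with $c(\phi)\ge c$ on a set $\cH_1\subset\cH_0$ of positive measure. By Lemma~\ref{lem:det}, we can choose $R$ such that $\mu(\cH_0\cap\{r_\delta>R\})\le\mu(\cH_1)/2$ for all $\delta$.

Let $\nu$ be a weak limit point of the images of $\mu$ by the maps $\cK_{\delta_j}$. It is a finite invariant measure on $\mathfrak F$. Let $\mathfrak U$ be a closed neighbourhood of $\mathfrak G$, and let $\phi\in\cH_1$. By compactness of $\mathfrak F$, for all large $j$, either $r_{\delta_j}(\phi)>R$ or $\cK_{\delta_j}(\phi)\in\mathfrak U$. Hence $\nu(\mathfrak U)\ge\mu(\cH_1)/2$. Shrinking $\mathfrak U$, we get $\nu(\mathfrak G)>0$.

This contradicts Lemma~\ref{lem:hardy}. So the assumption made in \S\ref{sec:setup} is false, and Theorems~\ref{thm:MA} and~\ref{thmA} are proved.
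\end{proof}

\section{Applications, and the case of manifolds of bounded type}\label{sec:appl}

\subsection{Subvarieties of singular quotients}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $V^\circ\subset\widehat V$ be the preimage of $V\setminus\Sigma$. A connected component of $V^\circ\times_X\Omega$ is a Galois \'etale cover of $V^\circ$, and $\Delta_{\widehat V}$ is by definition its covering divisor. The map from this cover to $\Omega$ is generically immersive. So the bounded holomorphic functions of $\Omega$ provide local coordinates at a general point, and Theorem~\ref{thmA} applies.
\end{proof}

\subsection{Hypersurfaces of simple abelian varieties}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $A=\C^{n+1}/\Lambda$ be simple, and let $X\subset A$ be a smooth hypersurface. The bundle $\Omega_X^1$ is a quotient of $\mathcal O_X^{n+1}$. So $\mathcal O_{\mathbb P(\Omega^1_X)}(1)$ is pulled back from $\mathbb P^n$, as is well known \cite{Deb}. Hence $h^0(X,S^k\Omega^1_X)=O(k^n)$, and $n<2n-1$.

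Since $A$ is simple, $X$ is ample. By the Lefschetz theorem, its universal cover is its preimage $\widetilde X\subset\C^{n+1}$. We construct a bounded strictly psh function on $\widetilde X$ by adding to $-|x|^{-2a}/a$ a periodic corrector, as in homogenization theory.

For a unit vector $e\in\C^{n+1}$ and $a\ge0$, consider the constant form
\[
\beta_{e,a}=dd^c\big(|x|^2-(1+a)|\langle x,e\rangle|^2\big).
\]
The form $\beta_{e,0}$ is semipositive, with kernel $\C e$. Let $Y\subset X$ be an irreducible subvariety of positive dimension. If $\int_Y\beta_{e,0}^{\dim Y}=0$, then $e$ is everywhere tangent to $Y$. The stabilizer of $Y$ in $A$ then has positive dimension, which is impossible as $A$ is simple.

On a projective manifold, a real $(1,1)$-class whose top powers are positive on all irreducible subvarieties is K\"ahler \cite{DP}. So $\beta_{e,0}|_X$ is cohomologous to a K\"ahler form. Using a partition of unity on the unit sphere, we find a function $\chi(e,x)$, smooth in both variables, and constants $a,c>0$ such that
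\[
\beta_{e,a}+dd^c\chi(e,\cdot)\ge c\,dd^c|x|^2\quad\text{on }X,\text{ for all }e .
\]
For $x\in\widetilde X\setminus\{0\}$, put
\[
u(x)=-\frac1a|x|^{-2a}+|x|^{-2a-2}\chi\big(x/|x|,x\big).
\]
At a point $x$ of $\widetilde X$, with $e=x/|x|$, we have
\[
dd^cu=|x|^{-2a-2}\big(\beta_{e,a}+dd^c\chi(e,\cdot)+O(|x|^{-1})\big).
\]
So for $R$ large, $u$ is negative and strictly psh on $\widetilde X\cap\{|x|\ge R\}$, and it tends to $0$ at infinity.

Take a regularized maximum of $u$ and of a negative constant larger than $\max_{|x|=R}u$, and extend it by that constant to $\{|x|\le R\}$. The result is smooth, bounded, psh, and strictly psh outside a compact set. Add a small multiple of a compactly supported smooth function which equals $|x|^2$ near that compact set. We obtain a bounded strictly psh function on $\widetilde X$.
\end{proof}

\end{document}
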